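\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cc}{C^{\infty}_{\mathrm{c}}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof that Lipschitz free boundaries are smooth]{A short proof of the smoothness of Lipschitz free boundaries for weak solutions of Alt-Caffarelli type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domingo-Pasarin and Ros-Oton proved that a Lipschitz domain \(\Omega\) is smooth if it carries a non-negative weak solution of \(-\Delta u=f\) with \(u=0\) and \(\partial_\nu u=Q\) on \(\partial\Omega\), for smooth \(f\ge0\) and \(Q>0\). We give a short proof, which needs no sign condition on \(f\) and uses no theorem on free boundaries. We show that the hodograph transform can be performed while the boundary is only known to be Lipschitz. The De Giorgi-Nash and Schauder estimates for linear equations then give the result.
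\end{abstract}

\maketitle

\section{Introduction}

The one-phase Bernoulli problem, or Alt-Caffarelli problem, asks for a domain \(\Omega\subset\R^n\), \(n\ge2\), and a function \(u\ge0\) such that
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
-\Delta u&=f \quad&&\text{in }\Omega\cap B_1\\
u&=0 \quad&&\text{on }\partial\Omega\cap B_1\\
\partial_\nu u&=Q \quad&&\text{on }\partial\Omega\cap B_1,
\end{aligned}
\right.
\end{equation}
with \(\nu\) the inner unit normal. Its regularity theory began with Alt and Caffarelli \cite{AC81}, who treated flat free boundaries. For viscosity solutions, Lipschitz free boundaries are \(C^{1,\alpha}\) by the work of Caffarelli \cite{Caf87} when \(f\equiv0\), and of De Silva \cite{DeS11} in general.

In some applications, however, the last condition in \eqref{eq:problem} is only known in the sense of distributions. One example is a domain with prescribed Poisson kernel. Another is Serrin's problem \cite{Ser71} in rough domains, solved by Figalli and Zhang \cite{FZ24} in a class containing all Lipschitz domains; see also Dong and Zhang \cite{DZ25}. Without some assumption on \(\Omega\), such weak solutions may have irregular free boundaries \cite{LV91,Zha26}. Domingo-Pasarin and Ros-Oton \cite{DR26} recently showed that this cannot happen if \(\Omega\) is Lipschitz, that is, if it is locally the region above a Lipschitz graph in suitable orthonormal coordinates.

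\subsection{Main results}

The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}\label{thm:main}
Let \(\Omega\subset\R^n\) be a Lipschitz domain, and let \(f,Q\in C^\infty(B_1)\) with \(Q>0\). Suppose that \(u\in H^1_{\mathrm{loc}}(B_1)\) is non-negative, vanishes in \(B_1\setminus\Omega\), and satisfies
\begin{equation}\label{eq:weak}
-\int_{B_1}\nabla u\cdot\nabla\eta\,dx=\int_{\partial\Omega\cap B_1}Q\eta\,d\cH^{n-1}-\int_{\Omega\cap B_1}f\eta\,dx
\qquad\forall\eta\in\Cc(B_1).
\end{equation}
Then \(\partial\Omega\cap B_1\) is a \(C^\infty\) hypersurface.
\end{theorem}

This is \cite[Theorem 1.2]{DR26}, except that the hypothesis \(f\ge0\) made there is not needed. As observed in \cite{DR26}, the theorem implies the following known results on the two problems mentioned above.

\begin{corollary}\label{cor:serrin}
Let \(\Omega\subset\R^n\) be a bounded Lipschitz domain. If there are \(u\in H^1_0(\Omega)\) and \(c>0\) with
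\begin{equation}\label{eq:serrin}
-\int_\Omega\nabla u\cdot\nabla\eta\,dx=c\int_{\partial\Omega}\eta\,d\cH^{n-1}-\int_\Omega\eta\,dx\qquad\forall\eta\in\Cc(\R^n),
\end{equation}
then \(\Omega\) is a ball.
\end{corollary}

\begin{corollary}\label{cor:poisson}
Let \(\Omega\subset\R^n\) be a bounded Lipschitz domain. If its Poisson kernel with some pole \(x\in\Omega\) agrees \(\cH^{n-1}\)-a.e.\ on \(\partial\Omega\) with a positive function \(Q\in C^\infty(\R^n)\), then \(\Omega\) is smooth.
\end{corollary}

\subsection{Strategy of the proof}

Two proofs are given in \cite{DR26}, and we know of no others. Both extend the sharp gradient bound of \cite{AC81} so as to apply the improvement of flatness of Lederman and Wolanski \cite{LW17}. Both then show, following Weiss \cite{Wei98}, that blow-up limits are weak solutions and, by a monotonicity formula, that they are homogeneous. The first proof ends by classifying Lipschitz cones through dimension reduction, and the second by invoking the viscosity theory of \cite{DeS11}.

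We use none of these steps. Our argument rests on the fact that the Dirichlet energy remains convex when \(u\) and \(x_n\) exchange roles. If the level sets of \(u\) are graphs, say \(u(y',v(y))=y_n\), then \(\frac12\int|\nabla u|^2dx\) becomes \(\int F(\nabla v)\,dy\), where
\begin{equation}\label{eq:F}
F(p)\coloneqq\frac{1+|p'|^2}{2p_n},\qquad p=(p',p_n)\in\R^{n-1}\times(0,\infty),
\end{equation}
and \(D^2F>0\). The free boundary is the graph of \(v(\cdot,0)\). Hence, to go from Lipschitz to \(C^{1,\alpha}\), one can apply the De Giorgi-Nash theorem to difference quotients of \(v\), as in the solution of Hilbert's nineteenth problem.

To carry this out we need three facts: \(\nabla u\) is bounded, \(\partial_nu\ge\delta>0\) near the free boundary, and \(|\nabla u|\to Q\) along almost every vertical line. The first follows from the mean value formula. The other two come from one compactness argument, in which the limits need not be homogeneous or solve a free boundary problem.

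The individual ingredients are classical. The proofs of the first and third facts adapt \cite[Theorems 4.3 and 4.8]{AC81}; see also \cite[Lemma 2.1]{FZ24} and \cite[Lemma 6.1]{DR26} for the first, and \cite{DZ25} for an approach to the third by harmonic analysis. Monotonicity of positive harmonic functions near a Lipschitz graph is the starting point of \cite{Caf87} (see \cite[Lemma 11.12]{CS05}), and we obtain it by comparing with vertical translates, as in the sliding method \cite{BCN97}. The hodograph transform is the tool of Kinderlehrer and Nirenberg \cite{KN77} for higher regularity. Its variational form goes back to Friedrichs \cite{Fri34} in the plane; see also \cite[Section 3]{DSV21}. The resulting conormal problem is known for water waves as the weak height formulation \cite{CSt11,VZ11}, and Escher and Matioc \cite{EM13} study it with horizontal translations and Schauder estimates. These works apply the transform to solutions that are at least \(C^1\) up to the free boundary. Our contribution is to show that it applies directly in the setting of Theorem \ref{thm:main}, where it replaces the whole regularity theory for free boundaries.

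\subsection{Organization of the paper}

Section \ref{sec:basic} contains the gradient bound, and Section \ref{sec:blowup} the other two facts. The equation for \(v\) is derived in Section \ref{sec:hodograph}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and its corollaries in Section \ref{sec:applications}.

\section{Weak solutions and Lipschitz continuity}\label{sec:basic}

We write \(x=(x',x_n)\), \(\nabla'=(\partial_1,\dots,\partial_{n-1})\) and \(B_r^+=B_r\cap\{x_n>0\}\), and we denote balls of \(\R^{n-1}\) by \(B_r'\).

It suffices to prove Theorem \ref{thm:main} near a given point \(x_0\in\partial\Omega\cap B_1\). For a rotation \(O\) and small \(r>0\), the function \(u(x_0+rOx)/r\) satisfies the hypotheses in the corresponding domain, with data \(rf(x_0+rOx)\) and \(Q(x_0+rOx)\). So, until the end of Section \ref{sec:proof}, we assume that \(x_0=0\), that \(f,Q\in C^\infty(\overline{B_1})\), and that
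\[
\Omega\cap B_1=\{x_n>g(x')\}\cap B_1,
\]
where \(g:\R^{n-1}\to\R\) is \(L\)-Lipschitz and \(g(0)=0\). Let \(\Gamma\) be the graph of \(g\).

By \eqref{eq:weak}, \(-\Delta u=f\) in \(\Omega\cap B_1\), so \(u\) is smooth there. We recall the interior estimate
\begin{equation}\label{eq:interior}
|\nabla w(x)|\le C_n\left(\frac1d\fint_{B_d(x)}|w|+d\,\|\Delta w\|_{L^\infty(B_d(x))}\right),\qquad w\in C^2(B_d(x)),
\end{equation}
which follows from the harmonic case by subtracting a Newtonian potential.

\begin{proposition}\label{prop:lipschitz}
The function \(u\) is Lipschitz in \(B_{1/4}\).
\end{proposition}

\begin{proof}
Since \(\Gamma\) is a Lipschitz graph and \(f,Q\) are bounded, \eqref{eq:weak} shows that \(\Delta u\) is a measure with \(|\Delta u|(B_s(y))\le Cs^{n-1}\) for every ball \(B_s(y)\subset B_1\). The mollifications \(u_\varepsilon\) are averages of translates of \(u\), so they obey the same bound for balls in \(B_{1-\varepsilon}\).

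Let \(y\in B_{1/2}\) lie strictly below \(\Gamma\). For small \(\varepsilon\) we have \(u_\varepsilon(y)=0\), and hence
\[
\fint_{\partial B_r(y)}u_\varepsilon\,d\cH^{n-1}
=\int_0^r\frac{1}{\cH^{n-1}(\partial B_s)}\int_{B_s(y)}\Delta u_\varepsilon\,dx\,ds\le Cr,
\qquad 0<r\le\tfrac12.
\]
We integrate in \(r\), let \(\varepsilon\to0\), and then let \(y\) tend to a point of \(\Gamma\). This gives
\begin{equation}\label{eq:growth}
\fint_{B_r(z)}u\,dx\le Cr\qquad\text{for } z\in\Gamma\cap B_{1/2},\quad 0<r\le\tfrac12.
\end{equation}

Given \(x\in\Omega\cap B_{1/4}\), let \(z\) be a nearest point of \(\Gamma\) and \(d=|x-z|\). Then \(d<1/4\), \(z\in B_{1/2}\) and \(B_d(x)\subset\Omega\cap B_{2d}(z)\). As \(u\ge0\), \eqref{eq:interior} and \eqref{eq:growth} yield \(|\nabla u(x)|\le C\). Since \(u\in H^1(B_{1/4})\) and \(\nabla u=0\) a.e.\ outside \(\Omega\), the result follows.
\end{proof}

From now on \(u\) denotes the Lipschitz representative, which vanishes on \(\Gamma\cap B_{1/4}\).

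\section{Blow-up limits and monotonicity}\label{sec:blowup}

Given points \(z_k\in\Gamma\) with \(z_k\to z\in B_{1/4}\) and positive radii \(r_k\to0\), set
\[
u_k(x)\coloneqq\frac{u(z_k+r_kx)}{r_k},\qquad
g_k(x')\coloneqq\frac{g(z_k'+r_kx')-g(z_k')}{r_k}.
\]
These functions vanish at the origin and are uniformly Lipschitz on balls whose radii tend to infinity. Along a subsequence, they converge locally uniformly to globally Lipschitz functions \(u_0:\R^n\to[0,\infty)\) and \(g_0:\R^{n-1}\to\R\). Moreover, \(u_0=0\) outside \(\Omega_0\coloneqq\{x_n>g_0(x')\}\).

\begin{lemma}\label{lem:blowup}
Along such a subsequence, the following hold.
\begin{enumerate}
\item \(u_0\) is harmonic in \(\Omega_0\), and \(\nabla u(z_k+r_ke_n)\to\nabla u_0(e_n)\).
\item For every \(\eta\in\Cc(\R^n)\),
\begin{equation}\label{eq:limit}
\int_{\R^n}u_0\Delta\eta\,dx=Q(z)\lim_{k\to\infty}\int_{\R^{n-1}}\eta(x',g_0(x'))\sqrt{1+|\nabla g_k|^2}\,dx'.
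\end{equation}
\item \(\partial_nu_0>0\) in \(\Omega_0\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On any compact subset of \(\Omega_0\) we have \(|\Delta u_k|\le r_k\|f\|_\infty\) for large \(k\). Thus \(u_0\) is harmonic in \(\Omega_0\). Since \(e_n\in\Omega_0\), applying \eqref{eq:interior} to \(u_k-u_0\) gives \(\nabla u_k(e_n)\to\nabla u_0(e_n)\).

(2) Put \(Q_k(x)=Q(z_k+r_kx)\). Rescaling \eqref{eq:weak} and using the area formula, we get
\[
\int_{\R^n}u_k\Delta\eta\,dx=\int_{\R^{n-1}}(Q_k\eta)(x',g_k(x'))\sqrt{1+|\nabla g_k|^2}\,dx'+O(r_k).
\]
The functions \((Q_k\eta)(x',g_k(x'))\) are supported in a fixed ball and converge uniformly to \(Q(z)\eta(x',g_0(x'))\). As \(|\nabla g_k|\le L\), we obtain \eqref{eq:limit}.

(3) Fix \(t>0\) and let
\[
w(x)\coloneqq\big(u_0(x)-u_0(x+te_n)\big)_+.
\]
This function is continuous and bounded, because \(u_0\) is Lipschitz. If \(w(x)>0\), then \(u_0(x)>0\), so both \(x\) and \(x+te_n\) lie in \(\Omega_0\). Thus \(w\) is harmonic in \(\{w>0\}\), and therefore subharmonic in \(\R^n\). It vanishes on the cone \(\{x_n\le-L|x'|\}\), which fills a fixed fraction \(\theta>0\) of each ball centered at the origin. Consequently, for all \(x\in\R^n\) and \(R>0\),
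\[
w(x)\le\fint_{B_R(x)}w\le\frac{(R+|x|)^n}{R^n}(1-\theta)\sup_{\R^n}w.
\]
Letting \(R\to\infty\) gives \(\sup w\le(1-\theta)\sup w\), so \(w\equiv0\). As \(t\) was arbitrary, \(\partial_nu_0\ge0\) in \(\Omega_0\).

By the strong maximum principle in the connected set \(\Omega_0\), either \(\partial_nu_0>0\) or \(\partial_nu_0\equiv0\) there. In the second case \(u_0\equiv0\), since \(u_0\) vanishes on the graph of \(g_0\). This is impossible, because the right-hand side of \eqref{eq:limit} is positive when \(\eta\ge0\) and \(\eta(0)>0\).
\end{proof}

We apply the lemma twice, first with moving centers and then with a fixed one.

\begin{proposition}\label{prop:monotone}
There is \(\delta\in(0,1/4)\) such that \(\partial_nu\ge\delta\) in \(\Omega\cap B_\delta\).
\end{proposition}

\begin{proof}
Otherwise there are points \(x_k\in\Omega\) with \(x_k\to0\) and \(\partial_nu(x_k)<1/k\). Write \(x_k=z_k+r_ke_n\) with \(z_k\in\Gamma\) and \(r_k>0\). Then \(z_k\to0\) and \(r_k\to0\). Part (1) of Lemma \ref{lem:blowup} gives \(\partial_nu_0(e_n)\le0\), contrary to part (3).
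\end{proof}

\begin{proposition}\label{prop:trace}
Let \(z\in\Gamma\cap B_{1/4}\) be such that \(g\) is differentiable at \(z'\) and \(z'\) is a Lebesgue point of \(\nabla g\). Then
\[
\lim_{r\downarrow0}|\nabla u(z+re_n)|=Q(z).
\]
\end{proposition}

\begin{proof}
Take \(z_k=z\) and any sequence \(r_k\downarrow0\), and pass to a subsequence as above. By hypothesis, \(g_0(x')=\nabla g(z')\cdot x'\) and \(\nabla g_k\to\nabla g_0\) in \(L^1_{\mathrm{loc}}(\R^{n-1})\). Hence \(\Omega_0=\{x\cdot\nu>0\}\) for a unit vector \(\nu\) with \(\nu_n>0\), and \eqref{eq:limit} becomes
\[
\int_{\R^n}u_0\Delta\eta\,dx=Q(z)\int_{\{x\cdot\nu=0\}}\eta\,d\cH^{n-1}=\int_{\R^n}Q(z)(x\cdot\nu)_+\Delta\eta\,dx.
\]
So \(u_0-Q(z)(x\cdot\nu)_+\) is harmonic in \(\R^n\). It vanishes on a half-space, and thus everywhere. By Lemma \ref{lem:blowup}(1), \(|\nabla u(z+r_ke_n)|\to Q(z)\) along the subsequence. Since the original sequence was arbitrary, the claim follows.
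\end{proof}

\section{Hodograph transform of weak solutions}\label{sec:hodograph}

Fix \(\rho>0\) with \((1+L+1/\delta)\rho<\delta\). For \(y'\in B_\rho'\), the vertical segment from \((y',g(y'))\) to \((y',g(y')+\rho/\delta)\) lies in \(B_\delta\). By Proposition \ref{prop:monotone}, \(u\) increases strictly along it, from \(0\) to at least \(\rho\). Hence, for each \(y\in B_\rho\) with \(y_n\ge0\), the segment contains exactly one point \(\Phi(y)=(y',v(y))\) with
\[
u(y',v(y))=y_n.
\]
Moreover,
\begin{equation}\label{eq:vg}
0\le v(y)-g(y')\le y_n/\delta,
\end{equation}
and in particular \(v(\cdot,0)=g\). By the implicit function theorem, \(v\) is smooth in \(B_\rho^+\), with
\begin{equation}\label{eq:gradv}
\nabla v=\frac{(-\nabla'u,1)}{\partial_nu}\circ\Phi.
\end{equation}
Propositions \ref{prop:lipschitz} and \ref{prop:monotone} show that, for some \(M\), the values of \(\nabla v\) lie in the compact convex set
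\[
K\coloneqq\{p\in\R^n : |p|\le M,\ p_n\ge1/M\}.
\]
Together with \eqref{eq:vg}, this implies that \(v\) is Lipschitz up to \(\{y_n=0\}\). The same is then true of
\begin{equation}\label{eq:b}
b(y)\coloneqq\frac12Q(\Phi(y',0))^2-\int_0^{y_n}f(\Phi(y',t))\,dt.
\end{equation}

\begin{proposition}\label{prop:conormal}
With \(F\) as in \eqref{eq:F}, we have
\begin{equation}\label{eq:conormal}
\int_{B_\rho^+}\big(DF(\nabla v)+be_n\big)\cdot\nabla\eta\,dy=0\qquad\forall\eta\in\Cc(B_\rho).
\end{equation}
\end{proposition}

Note that \(\eta\) need not vanish on \(\{y_n=0\}\), so \eqref{eq:conormal} includes a boundary condition.

\begin{proof}
By \eqref{eq:gradv},
\begin{equation}\label{eq:DF}
DF(\nabla v)=\left(\frac{\nabla'v}{\partial_nv},\,-\frac{1+|\nabla'v|^2}{2(\partial_nv)^2}\right)
=-\left(\nabla'u,\,\frac12|\nabla u|^2\right)\circ\Phi.
\end{equation}
Under the change of variables \(x=\Phi(y)\), we have \(\partial_{y_i}=\partial_i-\frac{\partial_iu}{\partial_nu}\partial_n\) for \(i<n\), and \(\partial_{y_n}=\frac1{\partial_nu}\partial_n\). Therefore, evaluating the derivatives of \(u\) at \(\Phi(y)\),
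\[
-\Div\big(DF(\nabla v)\big)
=\sum_{i<n}\left(\partial_{ii}u-\frac{\partial_iu\,\partial_{in}u}{\partial_nu}\right)+\sum_{i\le n}\frac{\partial_iu\,\partial_{in}u}{\partial_nu}
=\Delta u=-f\circ\Phi=\partial_nb.
\]
Thus the vector field \(X\coloneqq DF(\nabla v)+be_n\), which is bounded and locally Lipschitz in \(B_\rho^+\), has zero divergence. For \(t>0\), the divergence theorem gives
\begin{equation}\label{eq:flux}
\int_{B_\rho\cap\{y_n>t\}}X\cdot\nabla\eta\,dy=-\int_{B_\rho\cap\{y_n=t\}}X_n\eta\,dy'.
\end{equation}
By \eqref{eq:b} and \eqref{eq:DF},
\[
X_n(y',t)=\frac12\Big(Q(y',g(y'))^2-|\nabla u(y',v(y',t))|^2\Big)+O(t),
\]
and \(v(y',t)\downarrow g(y')\) as \(t\downarrow0\). By the theorems of Rademacher and Lebesgue, Proposition \ref{prop:trace} applies at \((y',g(y'))\) for a.e.\ \(y'\in B'_\rho\), and for these points \(X_n(y',t)\to0\). Letting \(t\downarrow0\) in \eqref{eq:flux}, we conclude by dominated convergence.
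\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Linear estimates}

We use the following classical estimates.

\begin{theorem}[De Giorgi-Nash; Schauder]\label{thm:linear}
Let \(0<r<R\) and \(\lambda\in(0,1]\). On \(B_R^+\), let \(A\) be a measurable symmetric matrix field with \(\lambda I\le A\le\lambda^{-1}I\), let \(H\) be a bounded vector field, and let \(w\) be a Lipschitz function such that
\[
\int_{B_R^+}(A\nabla w+H)\cdot\nabla\eta\,dy=0\qquad\forall\eta\in\Cc(B_R).
\]
\begin{enumerate}
\item There are \(\alpha=\alpha(n,\lambda)\in(0,1)\) and \(C=C(n,\lambda,r,R)\) such that
\[
\|w\|_{C^{0,\alpha}(\overline{B_r^+})}\le C\big(\|w\|_{L^\infty(B_R^+)}+\|H\|_{L^\infty(B_R^+)}\big).
\]
\item Let \(k\ge1\) and \(\alpha\in(0,1)\). If \(A,H\in C^{k-1,\alpha}(\overline{B_R^+})\) and \(w\in C^{k,\alpha}(\overline{B_R^+})\), then
\[
\|w\|_{C^{k,\alpha}(\overline{B_r^+})}\le C\big(\|w\|_{L^\infty(B_R^+)}+\|H\|_{C^{k-1,\alpha}(\overline{B_R^+})}\big),
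\]
where \(C\) depends only on \(n,\lambda,k,\alpha,r,R\) and a bound for the \(C^{k-1,\alpha}\) norm of \(A\).
\end{enumerate}
\end{theorem}

Part (1) is the interior estimate \cite[Theorem 8.24]{GT01} after reflection. Indeed, let \(Sy=(y',-y_n)\), and extend \(w\), \(A\), \(H\) to the lower half-ball by \(w(Sy)\), \(SA(Sy)S\), \(SH(Sy)\). Then \(\Div(A\nabla w+H)=0\) weakly in \(B_R\). Part (2) is the boundary Schauder estimate for the conormal problem; see \cite[Sections 7 and 9]{ADN59} and \cite{Lie13}.

We also use boundary regularity for the Dirichlet problem. Suppose that an \(H^1\) solution of \(-\Delta u=f\), with \(f\) smooth up to the boundary, vanishes on an open boundary portion of class \(C^{k,\alpha}\), where \(k\ge1\) and \(0<\alpha<1\). Then it is locally \(C^{k,\alpha}\) up to that portion \cite[Corollary 8.36 and Section 6.4]{GT01}.

\subsection{Difference quotients}

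\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that \(g\in C^\infty(B_\rho')\).

\begin{enumerate}[label=\emph{Step \arabic*.},wide]
\item We first linearize \eqref{eq:conormal}. For \(p_n>0\) and \(\xi\ne0\),
\[
D^2F(p)\xi\cdot\xi=\frac1{p_n}\left|\xi'-\frac{\xi_n}{p_n}p'\right|^2+\frac{\xi_n^2}{p_n^3}>0.
\]
By compactness, \(\lambda I\le D^2F\le\lambda^{-1}I\) on \(K\) for some \(\lambda>0\). Fix \(i<n\) and \(0<r<R<\rho\). For \(0<h<(\rho-R)/2\) and \(y\in B_R^+\), define
\begin{gather*}
w_h(y)\coloneqq\frac{v(y+he_i)-v(y)}h,\qquad b_h(y)\coloneqq\frac{b(y+he_i)-b(y)}h,\\
A_h(y)\coloneqq\int_0^1D^2F\big((1-s)\nabla v(y)+s\nabla v(y+he_i)\big)\,ds.
\end{gather*}
Testing \eqref{eq:conormal} with \((\eta(\cdot-he_i)-\eta)/h\), we find
\begin{equation}\label{eq:linearized}
\int_{B_R^+}(A_h\nabla w_h+b_he_n)\cdot\nabla\eta\,dy=0\qquad\forall\eta\in\Cc(B_R).
\end{equation}
Since \(K\) is convex, \(\lambda I\le A_h\le\lambda^{-1}I\). Since \(v\) and \(b\) are Lipschitz, \(w_h\) and \(b_h\) are bounded uniformly in \(h\).

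\item By Theorem \ref{thm:linear}(1), the functions \(w_h\) are uniformly bounded in \(C^{0,\alpha}(\overline{B_r^+})\), with \(\alpha=\alpha(n,\lambda)\). Their traces \(w_h(\cdot,0)\) are difference quotients of \(g\), and converge to \(\partial_ig\) in the sense of distributions. By the Arzel\`a-Ascoli theorem, \(\partial_ig\in C^{0,\alpha}(\overline{B_r'})\). As \(i<n\) and \(r<\rho\) were arbitrary, \(g\in C^{1,\alpha}_{\mathrm{loc}}(B_\rho')\).

\item Suppose that \(g\in C^{k,\alpha}_{\mathrm{loc}}(B_\rho')\) for some \(k\ge1\). By regularity for the Dirichlet problem, \(u\) is locally \(C^{k,\alpha}\) up to the part of \(\Gamma\) over \(B'_\rho\). Recall that \(\Phi\) is Lipschitz and \(\partial_nu\ge\delta\) on its image. Hence \eqref{eq:gradv} shows successively that \(v\) is of class \(C^{1,\alpha},\dots,C^{k,\alpha}\) in \(\overline{B_s^+}\), for every \(s<\rho\). By \eqref{eq:b}, also \(b\in C^{k,\alpha}(\overline{B_s^+})\).

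It follows that each \(w_h\) belongs to \(C^{k,\alpha}(\overline{B_R^+})\), and that \(A_h\) and \(b_h\) are bounded in \(C^{k-1,\alpha}(\overline{B_R^+})\) uniformly in \(h\). Theorem \ref{thm:linear}(2), applied to \eqref{eq:linearized}, bounds \(w_h\) uniformly in \(C^{k,\alpha}(\overline{B_r^+})\). As in Step 2, we deduce that \(g\in C^{k+1,\alpha}_{\mathrm{loc}}(B_\rho')\). By induction, \(g\in C^\infty(B_\rho')\).\qedhere
\end{enumerate}
\end{proof}

\section{Applications of Theorem \ref{thm:main}}\label{sec:applications}

For completeness we include the two deductions, which follow \cite[Section 7]{DR26}.

\subsection{Serrin's problem}

\begin{proof}[Proof of Corollary \ref{cor:serrin}]
The weak maximum principle gives \(u\ge0\). Extended by zero, \(u\) satisfies the hypotheses of Theorem \ref{thm:main} in every unit ball, with \(f\equiv1\) and \(Q\equiv c\). So \(\Omega\) is smooth and \(u\in C^\infty(\overline\Omega)\). Integrating by parts in \eqref{eq:serrin}, we get \(\partial_\nu u=c\) at every point of \(\partial\Omega\). Serrin's theorem for smooth domains \cite{Ser71} now shows that \(\Omega\) is a ball.
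\end{proof}

\subsection{The Poisson kernel}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
Let \(G\ge0\) be the Green function of \(\Omega\) with pole \(x\), extended by zero, and let \(\omega^x\) be the harmonic measure. It is standard that \(G\in H^1_{\mathrm{loc}}(\R^n\setminus\{x\})\) and \(\Delta G=\omega^x\) in \(\R^n\setminus\{x\}\). By hypothesis, \(d\omega^x=Q\,d\cH^{n-1}\) on \(\partial\Omega\). After rescaling, Theorem \ref{thm:main} applies with \(f\equiv0\) in a small ball around each boundary point.
\end{proof}

\end{document}
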